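\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\title[Latin squares more quasirandom than groups]{Explicit Latin squares more quasirandom than groups, and Schur's problem for Latin squares}
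\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linial and Luria asked for explicit Latin squares of small discrepancy, and observed that group tables cannot be optimal. We show that the quintic $(x-y)(x^2+3xy+y^2)^2$ defines a Latin square modulo every prime $p\equiv\pm2\pmod 5$, with discrepancy and second eigenvalue $O(p^{1/4})$. The best exponent attained by groups is $1/3$. We deduce explicit Latin squares of every large order that beat all groups by a power, and analogous bounds in higher dimensions. We also classify the polynomial Latin squares of bounded degree in large characteristic whose degree in one of the variables is prime. They consist of additive squares, this quintic, and one further family of quintics over $\QQ(\sqrt{-5})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background, and two special cases of the main theorems}

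For a Latin square $L$ of order $n$ and sets $X,Y,Z$ of rows, columns and symbols, let $L(X,Y,Z)$ be the number of cells in $X\times Y$ whose symbol lies in $Z$. Linial and Luria \cite{LL} conjectured that almost every Latin square satisfies
\[
\Big|L(X,Y,Z)-\frac{|X||Y||Z|}{n}\Big|=O\big(\sqrt{|X||Y||Z|}\big)
\]
for all $X,Y,Z$. The first open question of their paper asks for \emph{explicit} Latin squares, and more generally high-dimensional permutations, with good discrepancy. They point out that most explicit Latin squares come from groups, while by Kedlaya's theorem \cite{Ked} every group table has an empty box of volume $\Omega(n^{33/14})$. The best explicit bound known to us is that of Gowers \cite{Gow}: the tables of $\mathrm{PSL}_2(q)$ satisfy the estimate above with an additional factor $n^{1/3}$. No family of groups gives a smaller exponent (Proposition \ref{prop: groups}).

Polynomials over finite fields are another natural source of Latin squares, studied since the work of Mullen \cite{Mul} under the name of \emph{local permutation polynomials}. In one variable, permutation polynomials of small degree are very rigid. Recall that the Dickson polynomial $D_n(t,\alpha)\in\ZZ[t,\alpha]$ is defined by $D_n(w+\alpha/w,\alpha)=w^n+(\alpha/w)^n$. Schur \cite{Schur} proved that an integer polynomial of prime degree that permutes $\FF_p$ for infinitely many $p$ is a Dickson polynomial up to linear changes. Fried \cite{Fried} proved Schur's conjecture that in any degree one gets only compositions of these. This suggests that a polynomial Latin square of small degree should have the form $g(u(x)+v(y))$, and so be a relabeled addition table.

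We show that this expectation fails, and that the failure gives Latin squares with smaller discrepancy than any group. Let
\[
\Phi(x,y):=(x-y)(x^2+3xy+y^2)^2 .
\]
We first state two consequences of our results that require no further notation.

\begin{thm*}[A](Corollary \ref{cor: disc})
There is an absolute constant $C$ such that for every prime $p\equiv\pm2\pmod5$ the table of $\Phi$ on $\FF_p$ is a Latin square, and for all $X,Y,Z\subseteq\FF_p$
\[
\Big|\,\big|\{(x,y)\in X\times Y:\Phi(x,y)\in Z\}\big|-\frac{|X||Y||Z|}{p}\,\Big|\le Cp^{1/4}\sqrt{|X||Y||Z|}.
\]
\end{thm*}

\begin{thm*}[B](Corollary \ref{cor: Schur})
Assume that $f\in\ZZ[x,y]$ defines a Latin square modulo infinitely many primes, and that $n=\deg_xf$ is prime. Then, up to invertible affine changes of $x$ and of $f$ over $\QQ$, the polynomial $f$ is one of
\[
D_n(x,\alpha)+v(y),\qquad D_n(x+v(y),\alpha),\qquad \Phi(x,v(y)),
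\]
where $\alpha\in\QQ$ and $v\in\QQ[y]$ permutes $\FF_p$ for infinitely many $p$.
\end{thm*}

\begin{rem}
Theorem (A) passes the barrier for groups, but it does not reach the exponent $0$ predicted in \cite{LL} for random squares. Theorem (B) covers the range of Schur's own theorem. We do not treat polynomials whose degrees in $x$ and in $y$ are both composite.
\end{rem}

\subsection{The setting}

\subsubsection{Discrepancy and the second eigenvalue}
The \emph{norm} of a three-dimensional array $T$ is the maximum of $|\sum_{x,y,z}T(x,y,z)a(x)b(y)c(z)|$ over complex vectors $a,b,c$ of Euclidean length at most $1$.

\begin{defn}
Let $L$ be a Latin square of order $n$.
\begin{enumerate}
\item Following Friedman and Wigderson \cite{FW}, the \emph{second eigenvalue} $\lambda(L)$ is the norm of the array $\mathbf 1[L(x,y)=z]-\frac1n$.
\item The \emph{discrepancy} $\disc(L)$ is the least $\Delta$ such that for all $X,Y,Z$
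\[
\big|L(X,Y,Z)-|X||Y||Z|/n\big|\le\Delta\sqrt{|X||Y||Z|}.
\]
\end{enumerate}
\end{defn}

Clearly $\disc(L)\le\lambda(L)$. Both quantities are invariant under \emph{isotopy}, i.e.\ under relabeling the rows, the columns and the symbols.

\subsubsection{Latin polynomials}
We call $f\in K[x,y]$ \emph{Latin on the field $K$} if $f(\cdot,a)$ and $f(a,\cdot)$ are permutations of $K$ for every $a\in K$. Earlier work on Latin polynomials over finite fields includes:
\begin{enumerate}
\item equations for their coefficients, and complete lists over very small fields \cite{Mul,FGU};
\item their largest possible degree \cite{DHK};
\item families constructed from permutation groups \cite{GU}.
\end{enumerate}
We are concerned with the case where the degree is fixed and the field is large. Besides $\Phi$, one more family appears. For $\sigma^2=-5$ and any $\gamma$, let
\begin{align*}
\Psi_{\sigma,\gamma}:={}&x^5-\sigma x^4y+(\sigma-3)x^3y^2+(\sigma+3)x^2y^3-\sigma xy^4-y^5\\
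&+\gamma\big(-5(1+\sigma)x^3+3(\sigma-5)x^2y+3(\sigma+5)xy^2+5(1-\sigma)y^3\big)\\
&+10\gamma^2\big((\sigma-2)x+(\sigma+2)y\big).
\end{align*}

\subsection{Main theorems}

\begin{thm*}[C]\leavevmode
\begin{enumerate}
\item (Theorem \ref{thm: eigen}) For primes $p\equiv\pm2\pmod 5$, the table $L_p$ of $\Phi$ on $\FF_p$ satisfies $\lambda(L_p)=O(p^{1/4})$.
\item (Corollary \ref{cor: all n}) For every $n$ there is an explicit Latin square $L_n$ of order $n$ with $\lambda(L_n)=O_\varepsilon(n^{7/24+\varepsilon})$ for all $\varepsilon>0$.
\item (Corollary \ref{cor: high dim}) For every $d\ge2$ and prime $p\equiv\pm2\pmod5$ there is an explicit $d$-dimensional permutation of order $p$ with discrepancy $O_d(p^{(d-1)/4})$.
\end{enumerate}
\end{thm*}

\begin{thm*}[D](Corollary \ref{cor: finite fields})
For every $d$ there is $p_0$ with the following property. Assume that $\FF_q$ has characteristic at least $p_0$, that $f\in\FF_q[x,y]$ is Latin on $\FF_q$ and has total degree at most $d$, and that $n=\deg_xf$ is $1$ or a prime. Then
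\begin{equation}\label{eq: normal form}
f(x,y)=\ell_1\big(f_0(\ell_2(x),v(y))\big),
\end{equation}
where $\ell_1,\ell_2$ are polynomials of degree $1$, $v$ is a permutation polynomial, and $f_0$ is one of
\begin{equation}\label{eq: list}
D_n(x,\alpha)+y,\qquad D_n(x+y,\alpha),\qquad \Phi,\qquad \Psi_{\sigma,\gamma},
\end{equation}
with all coefficients and parameters in $\FF_q$.
\end{thm*}

\begin{rem}
Conversely, the first two polynomials in \eqref{eq: list} are Latin whenever $D_n(\cdot,\alpha)$ permutes $\FF_q$, and they are then isotopic to addition. The last two are Latin whenever $q\equiv\pm2\pmod5$ (Proposition \ref{prop: Latin}). The partial degrees of a Latin polynomial of bounded degree in large characteristic are odd (Lemma \ref{lem: decomposition}). Hence Theorem (D) covers all Latin polynomials of total degree at most $8$ there, and $5$ is the least degree of one that is not isotopic to a group.
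\end{rem}

\subsection{Outline of the paper}

In Section \ref{sec: quintics} we check that $\Phi$ and $\Psi_{\sigma,\gamma}$ are Dickson polynomials in each variable separately, and so are Latin. The rest of the paper has three parts.

\subsubsection{Operator norms of twisted correspondences (Section \ref{sec: operator})}
The $4$-ary relation $\Phi(x,y)=\Phi(x',y')$ is invariant under scaling. Its adjacency operator therefore splits into matrices indexed by the characters $\psi$ of $\FF_p^\times$. We obtain square-root cancellation for all of them.

\begin{thm*}[E](Theorem \ref{thm: operator})
The matrix with entries
\[
\sum_{t:\ \Phi(1,t)=\Phi(r,st)}\psi(t)\ -\ \mathbf 1[\psi=1],
\]
where $r,s$ range over the elements of $\FF_p^\times$ with $r^5\ne1$ and $s^5\ne1$, has operator norm $O(\sqrt p)$.
\end{thm*}

The geometric reason is that the curves $\Phi(1,t)=\Phi(r,st)$, viewed as covers of the $r$-line, have a branch point that moves with $s$. This allows us to control weights in all powers of the matrix. The underlying principle, that a nondegenerate kernel gives a well-behaved cohomological transform, is familiar from the work of Katz \cite{KatzACT}.

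\subsubsection{The second eigenvalue --- proof of Theorem (C) (Section \ref{sec: eigen})}
We pass from the Latin square to the $4$-ary relation by Cauchy--Schwarz. This step is taken from work on the Elekes--Szab\'o problem, see Raz, Sharir and de Zeeuw \cite{RSZ} and Chernikov, Peterzil and Starchenko \cite{CPS}. Tao \cite{Tao} showed that, over large finite fields, polynomials unrelated to groups expand with a power saving. The combination of Fourier analysis along a symmetry with character sum estimates follows Bourgain and Chang \cite{BC} and Dong, Li and Sawin \cite{DLS}, who treat translation-invariant relations.

\subsubsection{The classification --- proof of Theorem (D) (Section \ref{sec: class})}
We work in an ultraproduct of finite fields. An argument with Puiseux series shows that the leading coefficient of a Latin polynomial in either variable is constant. Fried's theorem then reduces the problem to polynomials that are Dickson of the same prime degree $n$ in both variables. The coefficients of the top form satisfy two three-term recurrences, and these have a nontrivial common solution only for $n=5$.

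\section{Two quintic Latin polynomials}\label{sec: quintics}

We use the following properties of Dickson polynomials, see \cite{LMT}.

\begin{fact}\label{fac: Dickson}\leavevmode
\begin{enumerate}
\item $D_n(t,\alpha)=\sum_{0\le j\le n/2}\frac{n}{n-j}\binom{n-j}{j}(-\alpha)^jt^{n-2j}$, and we have $D_{mn}(t,\alpha)=D_n(D_m(t,\alpha),\alpha^m)$.
\item If $\gcd(n,q^2-1)=1$, then $D_n(\cdot,\alpha)$ permutes $\FF_q$ for every $\alpha\in\FF_q$.
\item $(t^2-4\alpha)D_n''+tD_n'-n^2D_n=0$, where derivatives are taken in $t$.
\item Let $n$ be odd, $\zeta$ a primitive $n$th root of unity in characteristic $0$, and $\theta_j=\zeta^j+\zeta^{-j}$. With products over $1\le j\le (n-1)/2$,
\begin{gather*}
D_n(t,\alpha)-D_n(t',\alpha)=(t-t')\prod_j\big(t^2-\theta_jtt'+t'^2+(\theta_j^2-4)\alpha\big),\\
D_n'(t,\alpha)=n\prod_j\big(t^2-(2+\theta_j)\alpha\big).
\end{gather*}
\end{enumerate}
\end{fact}

\begin{prop}\label{prop: Latin}
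Let $q\equiv\pm2\pmod5$. Then $\Phi$ is Latin on $\FF_q$, and so is $\Psi_{\sigma,\gamma}$ for all $\sigma,\gamma\in\FF_q$ with $\sigma^2=-5$.
\end{prop}

\begin{proof}
Expanding $D_5(t,\alpha)=t^5-5\alpha t^3+5\alpha^2t$, we get
\begin{align}
\Phi(x,y)&=x^5+5x^4y+5x^3y^2-5x^2y^3-5xy^4-y^5\notag\\
&=D_5(x+y,y^2)-2y^5,\label{eq: Phi}\\
\Psi_{\sigma,\gamma}(x,y)&=D_5\Big(x-\frac{\sigma}{5}y,\ \frac{1-\sigma}{5}y^2+(1+\sigma)\gamma\Big)+b(y)\label{eq: Psi}
\end{align}
for some polynomial $b$. By Fact \ref{fac: Dickson}(2), both are permutations in $x$ for every $y$. The other variable is handled by the identities
\begin{equation}\label{eq: antisym}
\Phi(y,x)=-\Phi(x,y),\qquad \Psi_{\sigma,\gamma}(y,x)=-\Psi_{-\sigma,\gamma}(x,y).\qedhere
\end{equation}
\end{proof}

For large $p$ the next statement also follows from Theorem (A).

\begin{prop}
If $p\ge7$ is a prime and $p\equiv\pm2\pmod5$, then the table of $\Phi$ on $\FF_p$ is not isotopic to a group.
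\end{prop}

\begin{proof}
Otherwise there are permutations $\pi_i$ of $\FF_p$ with $\pi_3(\Phi(x,y))=\pi_1(x)+\pi_2(y)$, and we may assume that they all fix $0$. Then $\pi_3(\Phi(x,y))=\pi_3(x^5)+\pi_3(-y^5)$. Every $c\ne0$ is a fifth power, so by homogeneity the map $\pi_3(z)\mapsto\pi_3(cz)$ is additive. It is thus multiplication by a scalar, which depends multiplicatively on $c$. Hence $\pi_3(z)=\pi_3(1)z^j$ for some $j$ prime to $p-1$. With the odd integer $k=5j$ we get
\[
\Phi(x,y)^k=(x^k-y^k)^5\qquad(x,y\in\FF_p).
\]
Now $\Phi(1,-1)=2$ gives $2^k=2^5$. Next, $\Phi(1,-3)=4$ gives $4^5=(1+3^k)^5$, so $3^k=3$. Finally $\Phi(2,-3)=125=\Phi(1,-4)$ gives $2^k+3^k=1+4^k$, i.e.\ $35=1025$ in $\FF_p$. So $p$ divides $990$, which is impossible.
\end{proof}

\section{Operator norms of twisted correspondences}\label{sec: operator}

Throughout this section $p\ge7$ is a prime and $\psi$ is a character of $\FF_p^\times$. Let $\Omega$ be the affine curve $\{r: r(r^5-1)\neq0\}$ over $\FF_p$, and let
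\[
P(t):=\Phi(1,t),\qquad G(r,s,t):=\Phi(1,t)-\Phi(r,st).
\]
As a quintic in $t$, the polynomial $G$ has leading coefficient $s^5-1$ and constant term $1-r^5$. So the surface $S:=\{G=0\}\subseteq\Omega^2\times\mathbb A^1$ is finite and surjective over $\Omega^2$, and $t$ is a unit on $S$.

For $m\ge1$ let $\psi_m$ be the composition of $\psi$ with the norm from $\FF_{p^m}$. For $r,s\in\Omega(\FF_{p^m})$ put
\[
N_{\psi,m}(r,s):=\sum_{t\in\FF_{p^m}:\ G(r,s,t)=0}\psi_m(t)\ -\ \mathbf 1[\psi=1].
\]
By homogeneity and \eqref{eq: antisym}, $G(r,s,t)=0$ if and only if $G(s,r,1/t)=0$. Hence the matrix $N_{\psi,m}$ is Hermitian.

\begin{thm}\label{thm: operator}
There is an absolute constant $C$ such that $\|N_{\psi,1}\|\le C\sqrt p$ for all $p\ge7$ and all $\psi$.
\end{thm}

\subsection{Moving branch points}

For $s\in\Omega(\Fb)$, let $C_s$ be the curve $G(r,s,t)=0$ in the $(r,t)$-plane over $\Fb$. We view it as a cover of degree $5$ of the $r$-line.

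\begin{lem}\label{lem: geometry}
Let $\Sigma\subseteq\Fb$ be finite. For all but finitely many $s\in\Omega(\Fb)$ the following hold.
\begin{enumerate}
\item The polynomial $G(r,s,t)$ is irreducible in $\Fb[r,t]$.
\item The function $r$ is ramified at some smooth point of $C_s$ with $r\notin\Sigma$.
\item There are five distinct points of $C_s$ over $r=1$. At one of them $t$ is a uniformizer, and at the others $t$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq: Phi}, the critical values of $F(\xi):=\Phi(\xi,1)=D_5(\xi+1,1)-2$ are $0$ and $-4$. Those of $P=-F$ are $0$ and $4$.

(1) In the coordinates $\xi=1/t$ and $\xi'=r/(st)$ we have $G=t^5(F(\xi)-s^5F(\xi'))$, and $t$ does not divide $G$. Let $E$ and $E'$ be the splitting fields over $\Fb(z)$ of $F(\xi)-z$ and $s^5F(\xi')-z$. As $s^5\ne1$, the point $z=-4$ ramifies in $E$ but not in $E'$. So the normal subgroup $\Gal(EE'/E')$ of $\Gal(EE'/\Fb(z))$ acts nontrivially on the five roots of $F(\xi)-z$. A nontrivial normal subgroup of a transitive group of prime degree is transitive. Hence $F(\xi)-z$ is irreducible over $E'$, and in particular over $\Fb(\xi')$.

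(2) The rational function
\[
R(t):=\frac{tP'(t)}{P(t)}=\frac{5t(t^2+t-1)}{(t-1)(t^2+3t+1)}
\]
is separable of degree $3$. So the curve $R(t)=R(t')$ has an irreducible component $\Gamma$ other than the diagonal. It has bidegree at most $(2,2)$, and $t,t'$ are nonconstant on it.

We claim that $u:=t/t'$ is nonconstant on $\Gamma$. If $t'=ct$ on $\Gamma$, then $R(ct)=R(t)$, so $P(ct)/P(t)$ has derivative $0$. As its degree is less than $p$, it is constant. But $1$ is the only simple root of $P$, so $c=1$, a contradiction. Since $u$ has degree at most $4<p$ on $\Gamma$, we conclude that $du\neq0$.

Let $\widetilde\Gamma$ be a component of the cover of $\Gamma$ given by $r^5=P(t)/P(t')$, and put $s:=r/u$. On $\widetilde\Gamma$ we have
\[
5\,\frac{dr}{r}=R(t)\,\frac{du}{u}\ne0,\qquad 5\,\frac{ds}{s}=(R(t)-5)\,\frac{du}{u}\ne0,
\]
so both $r$ and $s$ are nonconstant. Since $G=P(t)-r^5P(st/r)$ and $st/r=t'$, on $\widetilde\Gamma$ we also have
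\[
G=0,\qquad t\,\partial_tG=P(t)\big(R(t)-R(t')\big)=0,\qquad r\,\partial_rG=P(t)\big(R(t')-5\big).
\]
Thus all but finitely many points of $\widetilde\Gamma$ give a smooth point of $C_s$ at which $r$ is ramified and $r\notin\Sigma$. All but finitely many values of $s$ arise in this way.

(3) The discriminant in $t$ of $G(1,s,t)=P(t)-P(st)$ is a polynomial in $s$. It is nonzero at $s=0$, because $1$ is not a critical value of $P$. So there are five distinct roots for almost all $s$. One of them is $t=0$, and $t$ is a uniformizer there because $\partial_rG(1,s,0)=-5$.
\end{proof}

\subsection{Weights of the iterates}

Fix a prime $\ell\ne p$ and an isomorphism $\overline\QQ_\ell\cong\mathbb C$. By a sheaf we mean a constructible $\overline\QQ_\ell$-sheaf. We use proper base change, the Grothendieck trace formula, and Deligne's theorem in the following form.

\begin{fact}\label{fac: Deligne}\cite[Th\'eor\`eme 3.3.1]{Del}
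Let $g$ be a separated morphism of schemes of finite type over $\FF_p$, and $\CF$ a sheaf that is mixed of weight $\le w$. Then $R^ig_!\CF$ is mixed of weight $\le w+i$.
\end{fact}

Let $\pi:S\to\Omega^2$ be the projection and $\CL_{\psi(t)}$ the Kummer sheaf on $S$. We put $\CK:=\pi_*\CL_{\psi(t)}$ if $\psi\ne1$, and $\CK:=\pi_*\overline\QQ_\ell/\overline\QQ_\ell$ if $\psi=1$. Then $\CK$ is pointwise pure of weight $0$, and its trace function over $\FF_{p^m}$ is $N_{\psi,m}$. Let $\CK_s$ be its restriction to $\Omega\times\{s\}$.

\begin{lem}\label{lem: vanishing}
For every sheaf $\CF$ on $\Omega$ we have $H^2_c(\Omega_{\Fb},\CK_s\otimes\CF)=0$ for all but finitely many $s\in\Omega(\Fb)$.
\end{lem}

\begin{proof}
Choose a finite set $\Sigma\supseteq\Fb\setminus\Omega(\Fb)$ outside of which $\CF$ is lisse, and let $s$ satisfy Lemma \ref{lem: geometry}. Let $\Pi$ be the absolute Galois group of $\Fb(r)$ and $H\le\Pi$ the subgroup of index $5$ corresponding to $C_s$. Let $\chi$ be the character of $H$ given by $\CL_{\psi(t)}$, and $V:=\operatorname{Ind}_H^\Pi\chi$. The generic fiber $W$ of $\CK_s$ is $V$ if $\psi\neq1$, and $V/V^\Pi$ if $\psi=1$. Note that $\Pi$ acts on $V$ through a finite quotient.

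Let $r_1\notin\Sigma$ be a branch point of $C_s$, and let $I$ be the closed normal subgroup of $\Pi$ generated by the inertia groups over $r_1$. The group $H^2_c$ in question is the space of $\Pi$-coinvariants of the generic fiber of $\CK_s\otimes\CF$. As $I$ acts trivially on the generic fiber of $\CF$, it suffices to show that $W^I=0$.

The group $I$ acts nontrivially on $\Pi/H$, hence transitively, since $5$ is prime. Therefore $\dim V^I\le1$. If $\psi=1$, then $V^I=V^\Pi$ and $W^I=0$. Suppose that $\psi\ne1$ and $V^I\ne0$. Then $\Pi$ acts on the line $V^I$ by a character $\eta$, and $\eta|_H=\chi$ by Frobenius reciprocity. The cover $C_s$ is unramified over $r=1$, so $\eta|_H$ is ramified either at all five points over $r=1$ or at none of them. But by Lemma \ref{lem: geometry}(3), $\chi$ is ramified at exactly one. This is a contradiction.
\end{proof}

\begin{lem}\label{lem: growth}
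Fix $p$, $\psi$, a point $r_0\in\Omega(\FF_p)$ and $j\ge1$. Then $(N_{\psi,m})^{2j}(r_0,r_0)=O(p^{mj})$ as $m\to\infty$, where the implied constant may depend on all of the fixed data.
\end{lem}

\begin{proof}
For $w\in\ZZ$, let $\CA_w$ be the group of sequences $(\varphi_m:\Omega(\FF_{p^m})\to\mathbb C)_{m\ge1}$ generated by the trace functions of sheaves on $\Omega$ of the following two kinds:
\begin{enumerate}
\item[(a)] mixed of weight $\le w$;
\item[(b)] mixed of weight $\le w+1$, with finite support.
\end{enumerate}
Every such sequence satisfies $\sum_s|\varphi_m(s)|^2=O(p^{m(w+1)})$.

We claim that the transform $\varphi_m\mapsto\sum_r\varphi_m(r)N_{\psi,m}(r,\cdot)$ maps $\CA_w$ to $\CA_{w+1}$. It sends the trace function of $\CF$ to the alternating sum of the trace functions of
\[
\CF_i:=R^i\mathrm{pr}_{2!}(\CK\otimes\mathrm{pr}_1^*\CF),\qquad i=0,1,2.
\]
If $\CF$ is of kind (b), then only $\CF_0$ can be nonzero, and it has weight $\le w+1$. If $\CF$ is of kind (a), then $\CF_i$ has weight $\le w+i$ by Fact \ref{fac: Deligne}, and $\CF_2$ has finite support by Lemma \ref{lem: vanishing}. This proves the claim.

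The indicator function of $r_0$ lies in $\CA_{-1}$, so $(N_{\psi,m})^j(r_0,\cdot)$ lies in $\CA_{j-1}$. As $N_{\psi,m}$ is Hermitian,
\[
(N_{\psi,m})^{2j}(r_0,r_0)=\sum_s|(N_{\psi,m})^j(r_0,s)|^2=O(p^{mj}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: operator}}

We remove the unspecified constant in Lemma \ref{lem: growth} using a special case of Katz's bound on Betti numbers.

\begin{fact}\label{fac: Katz}\cite[Theorem 12]{KatzBetti}
For every $D$ there is $C_D$ with the following property. Let $Y\subseteq\mathbb A^N$ be defined over $\FF_p$ by at most $N$ equations of degree at most $D$, and let $u$ be a coordinate that does not vanish on $Y$. Then $\sum_i\dim H^i_c(Y_{\Fb},\CL_{\psi(u)})\le C_D^N$ for every $\psi$.
\end{fact}

Let $k=2j$ and $e_m:=(N_{\psi,m})^k(r_0,r_0)$. Consider the variety with coordinates $r_i,t_i,u_i,w_i$ for $1\le i\le k$, defined by $r_k=r_0$ and
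\[
G(r_{i-1},r_i,t_i)=0,\qquad w_ir_i(r_i^5-1)=1,\qquad u_i=u_{i-1}t_i,
\]
where $u_0:=1$. It has $4k$ coordinates and at most $4k$ equations, each of degree at most $10$. If $\psi\ne1$, then $e_m$ is the sum of $\psi_m(u_k)$ over its $\FF_{p^m}$-points. If $\psi=1$, then expanding the product of matrix entries expresses $e_m$ as a signed sum of $2^k$ point counts of similar varieties, with some of the $t_i$ omitted.

In both cases the trace formula and Fact \ref{fac: Katz} give
\[
e_m=\sum_\nu c_\nu\beta_\nu^m\qquad(m\ge1).
\]
Here the $\beta_\nu$ are distinct nonzero complex numbers, the $c_\nu$ are nonzero integers, and $\sum_\nu|c_\nu|\le C^k$ for an absolute constant $C$. By Lemma \ref{lem: growth}, the series $\sum_me_mz^m$ converges for $|z|<p^{-j}$. Its sum has a pole at each $1/\beta_\nu$, so $|\beta_\nu|\le p^j$ for all $\nu$. Hence $|e_1|\le C^{2j}p^j$. Summing over $r_0$, we get
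\[
\|N_{\psi,1}\|^{2j}\le\operatorname{tr}(N_{\psi,1})^{2j}\le p\cdot C^{2j}p^j .
\]
The theorem follows on taking $2j$th roots and letting $j\to\infty$. \qed

\section{Main theorem on the second eigenvalue}\label{sec: eigen}

\subsection{Prime orders}

\begin{thm}\label{thm: eigen}
Let $p\equiv\pm2\pmod5$ be a prime and $L_p$ the table of $\Phi$ on $\FF_p$. Then $\lambda(L_p)\le Cp^{1/4}$ for an absolute constant $C$.
\end{thm}

\begin{proof}
We may assume $p\ge7$. Note that $\Omega(\FF_p)=\FF_p\setminus\{0,1\}$. The array defining $\lambda(L_p)$ has sum $0$ along every line. So it suffices to bound $\sum_{x,y}a(x)b(y)c(\Phi(x,y))$ for vectors of length at most $1$ with $\sum a=\sum b=0$.

As $\Phi$ is Latin, the terms with $xy=0$ contribute at most $2$. From now on all variables range over $\FF_p^\times$, so that $|\sum_x a(x)|=|a(0)|\le1$ and $|\sum_y b(y)|\le1$. By Cauchy--Schwarz, the remaining terms contribute at most $\sqrt E$, where
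\[
E:=\sum_{\Phi(x,y)=\Phi(x',y')}a(x)\overline{a(x')}\,b(y)\overline{b(y')}.
\]
Write $x'=rx$, $y'=sy$ and $y=tx$. The condition of summation becomes $G(r,s,t)=0$. Put
\begin{gather*}
A_r(\psi):=\frac1{\sqrt{p-1}}\sum_xa(x)\overline{a(rx)}\,\psi(x),\\
B_s(\psi):=\frac1{\sqrt{p-1}}\sum_yb(y)\overline{b(sy)}\,\overline{\psi(y)}.
\end{gather*}
By Parseval's identity, $\sum_{r,\psi}|A_r(\psi)|^2\le1$ and $\sum_{s,\psi}|B_s(\psi)|^2\le1$. Moreover,
\[
\sum_xa(x)\overline{a(rx)}\,b(tx)\overline{b(stx)}=\sum_\psi\psi(t)A_r(\psi)B_s(\psi).
\]
As $\Phi$ is Latin, a term of $E$ has $r=1$ if and only if it has $s=1$. These terms contribute $\sum|a(x)|^2|b(y)|^2\le1$. Therefore
\[
E\le1+\Big|\sum_\psi\sum_{r,s\ne1}N_{\psi,1}(r,s)A_r(\psi)B_s(\psi)\Big|+\Big|\sum_{r\ne1}A_r(1)\Big|\,\Big|\sum_{s\ne1}B_s(1)\Big|.
\]
The second term is $O(\sqrt p)$ by Theorem \ref{thm: operator} and Cauchy--Schwarz. The third is at most $1$, because
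\[
\sqrt{p-1}\,\sum_{r\ne1}A_r(1)=\Big|\sum_xa(x)\Big|^2-\sum_x|a(x)|^2\in[-1,1],
\]
and likewise for $B$. Hence $E=O(\sqrt p)$.
\end{proof}

Applying this to indicator functions gives Theorem (A).

\begin{cor}\label{cor: disc}
We have $\disc(L_p)=O(p^{1/4})$.
\end{cor}

\subsection{Arbitrary orders and higher dimensions}

To reach other orders we adapt the classical \emph{prolongation} of a Latin square along transversals, see \cite{KD}.

\begin{lem}\label{lem: prolong}
Let $p\equiv\pm2\pmod5$ be a prime and $0\le h\le p-2$. There is an explicit Latin square $L$ of order $n=p+h$ with $\lambda(L)=O(p^{1/4}+\sqrt h)$.
\end{lem}

\begin{proof}
Add new elements $\infty_1,\dots,\infty_h$ to $\FF_p$, and let $t_i:=i+1$. The only root of $P$ in $\FF_p$ is $1$. So for each $i$ the cells $(x,t_ix)$ with $x\ne0$ carry the distinct nonzero symbols $x^5P(t_i)$. Replace the symbol in each such cell by $\infty_i$, and write the old symbol in the cells $(x,\infty_i)$ and $(\infty_i,t_ix)$. Finally, erase the cell $(0,0)$ and fill $\{0,\infty_1,\dots,\infty_h\}^2$ with a cyclic Latin square on the symbols $0,\infty_1,\dots,\infty_h$. Each symbol now occurs once in each row and once in each column.

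Let $T$ be a set of triples, any two of which agree in at most one coordinate. If each value of $x$ occurs in at most $h+1$ triples, then
\[
\sum_{T}|a(x)b(y)c(z)|\le\Big(\sum_T|a(x)|^2\Big)^{1/2}\Big(\sum_T|b(y)|^2|c(z)|^2\Big)^{1/2}\le\sqrt{h+1}
\]
for unit vectors $a,b,c$. The same holds with $y$ in place of $x$. The sets of triples of $L$ and of $L_p$ differ by adding or removing six such sets.

It remains to compare the constant arrays $1/n$ and $1/p$, the second extended by zero. Their difference has norm at most
\[
\Big(\frac1p-\frac1n\Big)p^{3/2}+\frac{\sqrt{n^3-p^3}}{n}=O(\sqrt h).
\]
The lemma now follows from Theorem \ref{thm: eigen}.
\end{proof}

For every $\theta>7/12$ and all large $n$, the interval $[n-n^\theta,n]$ contains a prime $p\equiv2\pmod5$, see \cite{PPS}. We apply Lemma \ref{lem: prolong} to the largest prime $p\le n$ with $p\equiv\pm2\pmod 5$, and use cyclic squares for the finitely many $n$ where it does not apply.

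\begin{cor}\label{cor: all n}
For every $n$ there is an explicit Latin square $L_n$ of order $n$ with $\lambda(L_n)=O_\varepsilon(n^{7/24+\varepsilon})$ for all $\varepsilon>0$.
\end{cor}

A \emph{$d$-dimensional permutation} of order $n$ is a subset of $[n]^{d+1}$ that meets every axis-parallel line exactly once. If $L$ is a Latin square, then the graph $L^{(d)}$ of the map $(x_1,\dots,x_d)\mapsto L(\cdots L(L(x_1,x_2),x_3)\cdots,x_d)$ is such a set.

\begin{cor}\label{cor: high dim}
For every Latin square $L$ of order $n$ and every box $X=X_1\times\dots\times X_{d+1}$,
\[
\big|\,|L^{(d)}\cap X|-|X|/n\,\big|\le\lambda(L)^{d-1}\sqrt{|X|}.
\]
For $L=L_p$, the right-hand side is $O_d(p^{(d-1)/4}\sqrt{|X|})$.
\end{cor}

\begin{proof}
Let $(a*b)(z):=\sum_{L(x,y)=z}a(x)b(y)$, and let $a^\circ$ denote $a$ minus its mean. As $L$ is Latin, $(a*b)^\circ=a^\circ*b^\circ$, and this vector has length at most $\lambda(L)\|a^\circ\|\|b^\circ\|$. Consider the iterated product $g:=(\cdots(\mathbf 1_{X_1}*\mathbf 1_{X_2})\cdots)*\mathbf 1_{X_d}$. It has mean $\frac1n\prod_{i\le d}|X_i|$, and by induction $\|g^\circ\|\le\lambda(L)^{d-1}\prod_{i\le d}|X_i|^{1/2}$. Now sum $g$ over $X_{d+1}$.
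\end{proof}

\subsection{Discussion and comparison with groups}

We record the lower bound for groups mentioned in the introduction. It is used only for comparison. Its first part is the converse direction of Gowers's relation between quasirandomness and representations \cite{Gow}.

\begin{fact}\label{fac: min degree}
Every nontrivial finite group of order $n$ has a nontrivial irreducible complex representation of degree $O(n^{1/3})$.
\end{fact}

This follows by passing to a simple quotient, and using the classification of finite simple groups together with the known small character degrees of groups of Lie type \cite{TZ,Lub}.

\begin{prop}\label{prop: groups}
If $L$ is isotopic to the table of a group of order $n>1$, then $\lambda(L)=\Omega(n^{1/3})$ and $\disc(L)=\Omega(n^{1/3}(\log n)^{-3/2})$.
\end{prop}

\begin{proof}
Let $\rho$ be a nontrivial irreducible unitary representation of degree $D=O(n^{1/3})$. Take $a=b=\overline c=\sqrt{D/n}\,\rho_{11}$. By the orthogonality relations, these are unit vectors with sum $0$, and $\sum_{x,y}a(x)b(y)c(xy)=\sqrt{n/D}$. This gives the first bound.

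A vector $v_1\ge\dots\ge v_n\ge v_{n+1}=0$ of length at most $1$ equals $\sum_i(v_i-v_{i+1})\mathbf 1_{[i]}$, and
\[
\sum_i(v_i-v_{i+1})\sqrt i=\sum_iv_i(\sqrt i-\sqrt{i-1})\le\sqrt{1+\log n}.
\]
Splitting each of $a,b,c$ into four nonnegative parts, we obtain $\lambda(L)\le64(1+\log n)^{3/2}\disc(L)$ for every Latin square. The second bound follows.
\end{proof}

As $7/24<1/3$, the squares $L_n$ have polynomially smaller discrepancy than every group table of the same order, for all large $n$.

\begin{prob}
Determine the order of growth of $\lambda(L_p)$. Is it $p^{o(1)}$?
\end{prob}

\section{Main theorem on Latin polynomials}\label{sec: class}

\subsection{The statement, and reduction to pseudofinite fields}

\begin{ass}
For the rest of the paper, $K$ is an ultraproduct of finite fields, $K$ has characteristic $0$, and $k$ is a subfield of $K$. The polynomial $f\in k[x,y]$ is Latin on $K$.
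\end{ass}

\begin{thm}\label{thm: class}
If $n=\deg_xf$ is $1$ or a prime, then $f$ has the form \eqref{eq: normal form}, where $f_0$ is in the list \eqref{eq: list}, $v$ permutes $K$, and all coefficients and parameters lie in $k$.
\end{thm}

\begin{cor}\label{cor: finite fields}
Theorem (D) holds.
\end{cor}

\begin{proof}
For fixed $d$, its hypothesis and its conclusion are first-order conditions on the coefficients of $f$. An ultraproduct of counterexamples with characteristics tending to infinity would contradict Theorem \ref{thm: class} with $k=K$.
\end{proof}

\begin{cor}\label{cor: Schur}
Theorem (B) holds.
\end{cor}

\begin{proof}
Let $k=\QQ$, and let $K$ be a nonprincipal ultraproduct of the prime fields on which $f$ is Latin. The family $\Psi_{\sigma,\gamma}$ does not occur because $\sqrt{-5}\notin\QQ$.
\end{proof}

We need two facts about $K$, and the main step of Fried's theorem.

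\begin{fact}\label{fac: psf}\leavevmode
\begin{enumerate}
\item A polynomial in $K[t]$ that is injective outside a finite subset of $K$ permutes $K$. (By Wan's theorem \cite{Wan}, a polynomial of degree $d\ge1$ that does not permute $\FF_q$ misses at least $(q-1)/d$ values.)
\item The $K$-points of an absolutely irreducible variety over $K$ are Zariski dense. Consequently $K$ is existentially closed in each of its regular extensions \cite[Chapter 11]{FJ}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fac: Fried}\cite{Fried,Turn}
Let $E$ be a field of characteristic $0$, and let $F\in E[t]$ be indecomposable of degree $m\ge2$. Assume that $(F(t)-F(t'))/(t-t')$ is not absolutely irreducible. Then $m$ is an odd prime and $F=cD_m(t+a,\alpha)+b$ for some $a,b,c,\alpha\in E$, with $\alpha=0$ if $m=3$.
\end{fact}

\begin{lem}\label{lem: decomposition}
Write $f=F_1\circ\dots\circ F_h$ as a composition in $k(y)[x]$. Every indecomposable $F_i$ of degree $m\geq 2$ has the form given in Fact \ref{fac: Fried}, with $E=k(y)$. If its parameter $\alpha$ is nonzero, then $m\ge5$ and $\zeta+\zeta^{-1}\notin K$ for every primitive $m$th root of unity $\zeta$. In particular, $\deg_xf$ is odd. The same holds with $x$ and $y$ interchanged.
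\end{lem}

\begin{proof}
For all but finitely many $y_0\in K$ we can specialize the decomposition at $y=y_0$. Starting with $F_h$ and using Fact \ref{fac: psf}(1), we see that each specialized component permutes $K$.

Suppose that $(F_i(t)-F_i(t'))/(t-t')$ had an absolutely irreducible factor over $K(y)$. This factor is not $t-t'$, and by the Bertini--Noether theorem it remains absolutely irreducible for almost all $y_0$. Then Fact \ref{fac: psf}(2) contradicts injectivity. So there is no such factor, and Fact \ref{fac: Fried} applies. If $\alpha\ne0$, the conics in Fact \ref{fac: Dickson}(4) are absolutely irreducible, so none of the $\theta_j$ lies in $K$.
\end{proof}

\subsection{Step 1. The leading coefficients are constant}

Let $\KK:=\bigcup_NK((\epsilon^{1/N}))$ be the field of Puiseux series and $\CO$ its valuation ring. The field $\KK$ is henselian, has value group $\QQ$, and is a regular extension of $K$. By Fact \ref{fac: psf}(2), $f$ is injective in each variable on $\KK$.

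\begin{lem}\label{lem: root}
Assume that $F\in\CO[t]$ is injective on $\KK$ and that its reduction $\overline F\in K[t]$ is nonconstant. Then $F$ has a root in $\CO$.
\end{lem}

\begin{proof}
By Hensel's lemma, $\overline F$ is injective on the set of its noncritical points in $K$. So $\overline F$ has a root in $K$, by Fact \ref{fac: psf}(1). This applies to every polynomial satisfying the hypotheses of the lemma.

In the algebraic closure of $\KK$, consider the closed balls that have a center in $\CO$ and a rational valuative radius $\ge0$, and that contain a root of $F$. The unit ball is one of them. Choose such a ball for which the multiset $Z$ of roots in it is as small as possible. The mean $t_1$ of $Z$ is Galois invariant and lies in the ball, so $t_1\in\CO$. If all elements of $Z$ equal $t_1$, we are done.

Otherwise let $\rho$ be the least valuation of $z-t_1$ for $z\in Z$. Multiply $F(t_1+\epsilon^\rho t)$ by a power of $\epsilon$ so that it lies in $\CO[t]$ and has nonzero reduction. The roots of this reduction are the residues of $(z-t_1)/\epsilon^\rho$ for $z\in Z$. They have sum $0$ and are not all $0$, so they are not all equal. By the first paragraph one of them, say $u$, lies in $K$. A ball of valuative radius slightly larger than $\rho$ around $t_1+u\epsilon^\rho$ then contains some but not all of $Z$. This contradicts minimality.
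\end{proof}

\begin{prop}\label{prop: monic}
The leading coefficient of $f$ as a polynomial in $x$ is constant, and likewise in $y$.
\end{prop}

\begin{proof}
Suppose that the coefficient $c(y)$ of $x^n$ is nonconstant, where $n=\deg_xf\ge1$. The polynomial $\epsilon^nf(\epsilon^{-1},t)$ has reduction $c(t)$, so by Lemma \ref{lem: root} it has a root $y_1\in\CO$. The reduction $f(t,\overline{y}_1)$ of $f(t,y_1)$ is nonconstant, as $f$ is Latin on $K$. So $f(t,y_1)$ has a root in $\CO$. It also has the root $\epsilon^{-1}\notin\CO$, which contradicts injectivity.
\end{proof}

\subsection{Step 2. The two degrees are equal}

If $n=1$, then $f=cx+b(y)$ and Theorem \ref{thm: class} holds. Assume from now on that $n$ is prime. If $f=f_1(x,v(y))$ with $v\in k[y]$, then $v$ permutes $K$ and $f_1$ is Latin. We may therefore assume that $f$ has no such expression with $\deg v>1$.

After scaling $f$, Lemma \ref{lem: decomposition} and Proposition \ref{prop: monic} give
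\begin{equation}\label{eq: x form}
f=D_n(x+a(y),\alpha(y))+b(y).
\end{equation}
The coefficients of $x^{n-1}$, $x^{n-2}$ and $x^0$ show that $a,\alpha,b\in k[y]$. If $a$ and $\alpha$ are both constant, we are in the first case of \eqref{eq: list}. So we assume that
\[
e:=\max\{\deg a,\tfrac12\deg\alpha\}>0 .
\]

\begin{lem}\label{lem: degrees}
For $1\le j\le n$, the coefficient of $x^j$ in $f$ has degree at most $(n-j)e$ in $y$. Equality holds for $j=1$. If $e\notin\ZZ$, it holds for all odd $j$.
\end{lem}

\begin{proof}
This coefficient is a weighted form of degree $n-j$ in $a$ and $\alpha$, which have weights $1$ and $2$. For odd $j$ it contains the monomial $\alpha^{(n-j)/2}$, which dominates the others when $e\notin\ZZ$. For $j=1$ it equals $n\prod_i(a^2-(2+\theta_i)\alpha)$. Each factor has degree $2e$, because either $\alpha=0$ or $\theta_i\notin K$.
\end{proof}

\begin{prop}\label{prop: equal degrees}
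The polynomial $f$ has total degree $n$, and
\begin{equation}\label{eq: y form}
f=\kappa D_n(y+\tilde a(x),\tilde\alpha(x))+\tilde b(x)
\end{equation}
for some $\kappa\in k^\times$ and $\tilde a,\tilde\alpha,\tilde b\in k[x]$. Moreover, $a$ and $\tilde a$ have degree $1$, and $\alpha$ and $\tilde\alpha$ have degree at most $2$.
\end{prop}

\begin{proof}
Let $M:=\deg_yf$ and write $f=\kappa\sum_{l=0}^Mc_l(x)y^{M-l}$ with $c_0=1$. Then $M$ is odd and $M>(n-1)e\ge2$. By Lemma \ref{lem: decomposition}, $f$ is a polynomial over $k(x)$ in some $Y=D_m(y+\tilde a,\tilde\alpha)$. Here $m$ is an odd prime, $\tilde a,\tilde\alpha\in k(x)$, and $\tilde\alpha=0$ if $m=3$. By Fact \ref{fac: Dickson}(1), for some $g\in k(x)$ we have
\begin{equation}\label{eq: approx}
f/\kappa=D_M(y+\tilde a,\tilde\alpha)+gY^{M/m-1}+(\text{terms of degree}\le M-2m\text{ in }y).
\end{equation}
In particular,
\begin{gather}
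c_1=M\tilde a,\qquad c_2=\tbinom M2\tilde a^2-M\tilde\alpha,\label{eq: c2}\\
c_3=(M-2)\tilde ac_2-2\tbinom M3\tilde a^3\qquad\text{if }m\ge5.\label{eq: c3}
\end{gather}
So $\tilde a,\tilde\alpha\in k[x]$. They are not both constant, since otherwise $f\in k[x,Y]$ with $Y\in k[y]$. By Lemma \ref{lem: degrees}, the least $l$ for which $c_l$ is nonconstant equals $M-(n-1)e$.

\emph{Case 1: $\tilde a$ is constant.} We translate $y$ so that $\tilde a=0$. Then $m\ge5$, $c_2$ is nonconstant, and $(n-1)e=M-2$. This number is odd, so $e\notin\ZZ$ and $n\ge5$. By Lemma \ref{lem: degrees},
\[
\deg c_l\le1+(l-2)/e\qquad(l\ge2),
\]
with equality when the right-hand side is an odd integer not exceeding $n$. Thus $\deg\tilde\alpha=1$.

As $Y$ is odd in $y$, \eqref{eq: approx} shows that $c_3=0$. It also shows that $c_l$ is a nonzero constant multiple of $\tilde\alpha^{l/2}$ for even $l<\min\{2m,M\}$. Taking $l=4$ gives $e\le2$. If $e=1/2$, then $\deg c_3=3$, a contradiction. If $e=3/2$, then $M=(3n+1)/2$ is odd, so $n\ge7$ and $M\ge11$. Then $\deg c_8=5$, while $\deg\tilde\alpha^4=4$. So this case does not occur.

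\emph{Case 2: $\tilde a$ is nonconstant.} Now $(n-1)e=M-1$, and Lemma \ref{lem: degrees} gives
\[
\deg c_l\le1+(l-1)/e\qquad(l\ge1).
\]
Thus $\deg\tilde a=1$. If $e>1$, then $\deg c_2\le1$ and $\deg c_3\le2$. This contradicts \eqref{eq: c2} if $m=3$, and \eqref{eq: c3} if $m\ge5$.

If $e=1/2$, then $\deg c_2=3$ by Lemma \ref{lem: degrees}. So $\tilde\alpha\neq0$, $m\ge5$ and $n=2M-1\ge9$. Then $\deg c_3=5$, contradicting \eqref{eq: c3}.

Hence $e=1$ and $M=n=m$. This gives \eqref{eq: y form}, and by \eqref{eq: x form} the total degree is $n$. It follows that $\deg\tilde\alpha\le2$. Lemma \ref{lem: degrees}, with $x$ and $y$ interchanged, now shows that $x^{n-1}y$ occurs in $f$. So $\deg a=1$.
\end{proof}

\subsection{Step 3. The top form}

We rescale $y$ so that $a$ is monic. Let $T=\sum_{i=0}^n\binom ni a_ix^{n-i}y^i$ be the homogeneous part of $f$ of degree $n$. By \eqref{eq: x form} and \eqref{eq: y form},
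\[
T=D_n(x+y,\omega y^2)+b_ny^n=a_nD_n(y+Ax,\tilde\omega x^2)+\tilde b_nx^n
\]
for some constants, with $Aa_n\ne0$. We have $a_0=a_1=1$. Put $\Gamma:=1-4\omega$ and $\tilde\Gamma:=A^2-4\tilde\omega$. Comparing coefficients in the differential equation of Fact \ref{fac: Dickson}(3), we obtain for $1\le i\le n-1$
\begin{align}
(2n-i)a_i&=(2n-2i+1)a_{i-1}+(i-1)\Gamma a_{i-2},\label{eq: rec1}\\
(n+i)a_i&=(2i+1)Aa_{i+1}+(n-1-i)\tilde\Gamma a_{i+2}.\label{eq: rec2}
\end{align}

\begin{prop}\label{prop: top}
One of the following holds.
\begin{enumerate}
\item $\omega=\tilde\omega=0$ and $A=a_n=1$.
\item $n=5$, and after rescaling $y$ the form $T$ is $\Phi$ or $\Psi_{\sigma,0}$ with $\sigma\in k$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $\omega=0$, so that $a_i=1$ for all $i<n$. If $n=3$, then $\tilde\omega=0$, so $a_2=Aa_3$ and $a_1=A^2a_3$, which gives (1). If $n\ge5$, then \eqref{eq: rec2} for $i=1,2$ is a linear system for $A,\tilde\Gamma$ with determinant $1-2n$ and solution $A=\tilde\Gamma=1$. The case $i=n-1$ then gives $a_n=1$. Again (1) holds.

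From now on $\omega\neq0$, and so $n\ge5$.

\emph{Case 1: $n\ge11$.} Let $\rho:=A\Gamma$, $\tau:=\tilde\Gamma/A$, and
\begin{align*}
U_i&:=(2i+1)(2n-i-2)+(n-i-1)(2n-2i-3)\tau,\\
V_i&:=(n+i)(2n-i-2)-(i+1)(n-i-1)\rho\tau,\\
W_i&:=(n+i)(2n-2i-3)+(i+1)(2i+1)\rho.
\end{align*}
For $1\le i\le n-3$, we combine \eqref{eq: rec1} at $i+2$ with \eqref{eq: rec2} at $i$. Eliminating $a_{i+2}$ or $a_i$ gives
\[
V_ia_i=AU_ia_{i+1},\qquad V_ia_{i+2}=W_ia_{i+1}.
\]
The numbers $a_{i+1}$ and $a_{i+2}$ cannot both vanish, since \eqref{eq: rec2} would then force $a_1=0$. Therefore
\begin{equation}\label{eq: quartic}
V_iV_{i+1}=AW_iU_{i+1}
\end{equation}
for $1\le i\le n-4$. Both sides have degree at most $4$ in $i$, so \eqref{eq: quartic} is a polynomial identity. Its values at $i=-1$ and $i=n-2$ give
\[
2n-\rho\tau=A\big(2+(2n-3)\tau\big)=A\big(2+(2n-3)\rho\big),
\]
so $\tau=\rho$. If $\rho=1$, then $A=\Gamma=1$ and $\omega=0$. Hence $\rho\ne1$, and the coefficients of $i^4$ give $4A=(\rho+1)^2$. Substituting this in the last display and dividing by $\rho-1$, we get
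\begin{equation}\label{eq: q1}
(2n-3)\rho^2+(6n-3)\rho+(8n-2)=0.
\end{equation}
In particular $\rho\ne0$. The value of \eqref{eq: quartic} at $i=-n$ now gives
\[
\rho\big(3+2(n-2)\rho^2\big)=A\big(2(4n-5)\rho-3(2n-3)\big),
\]
and in the same way we obtain
\begin{equation}\label{eq: q2}
6\rho^2+(10n-5)\rho+(6n-9)=0.
\end{equation}
The discriminant of \eqref{eq: q1} is $-28n^2+76n-15<0$, and that of \eqref{eq: q2} is $100n^2-244n+241>0$. So these two rational polynomials have no common root, a contradiction.

\emph{Case 2: $n=7$.} Here
\begin{gather*}
a_2=1-\tfrac13\omega,\qquad a_3=1-\omega,\qquad a_4=1-2\omega+\tfrac25\omega^2,\\
a_5=1-\tfrac{10}3\omega+2\omega^2,\qquad a_6=1-5\omega+6\omega^2-\omega^3.
\end{gather*}
By \eqref{eq: rec2}, the four rows $\big((7+i)a_i,\ (2i+1)a_{i+1},\ (6-i)a_{i+2}\big)$ with $1\le i\le4$ span a space of dimension at most $2$. The minors formed by the rows $1,2,3$ and by the rows $1,2,4$ are
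\[
\tfrac{26}{25}\,\omega^2(4\omega^2-15\omega-55)\qquad\text{and}\qquad-\tfrac{26}{25}\,\omega^2(\omega^3-28\omega^2-90\omega+165).
\]
The quadratic factor is irreducible over $\QQ$ and does not divide the cubic factor. So $\omega=0$, a contradiction.

\emph{Case 3: $n=5$.} Here $a_2=1-\frac12\omega$, $a_3=1-\frac32\omega$ and $a_4=1-3\omega+\omega^2$. Put $\Delta:=4\omega^3+25\omega^2-32\omega+12$. From \eqref{eq: rec2} for $i=1,2$ we get
\[
\Delta A=5\omega^2-8\omega+12,\qquad\Delta\tilde\Gamma=-7\omega^2-32\omega+12.
\]
The cases $i=3,4$ give $a_4=Aa_5$ and $8a_3A-(7A^2+\tilde\Gamma)a_4=0$. Multiplied by $\Delta^2$, the last equation becomes
\[
28\,\omega^2(\omega-1)(\omega^2-8\omega-4)(\omega^2+2\omega+6)=0.
\]
As $\alpha\ne0$, Lemma \ref{lem: decomposition} gives $\sqrt5\notin K$. This excludes the roots $4\pm2\sqrt5$. So either $\omega=1$ and $\Delta=9$, or $\omega=\sigma-1$ with $\sigma^2=-5$ and $\Delta=-90\sigma$. As $\Delta\neq0$, the value of $\omega$ determines $A$, then $a_5$, and hence $T$. By \eqref{eq: Phi}--\eqref{eq: antisym}, these values of $\omega$ are realized by $\Phi$ and, after rescaling $y$, by $\Psi_{\sigma,0}$.
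\end{proof}

\subsection{Step 4. The terms of lower degree}

We finish the proof of Theorem \ref{thm: class} by treating the two cases of Proposition \ref{prop: top}.

\begin{lem}
In case (1), after translating $x$, we have $f=D_n(x+y,\alpha_0)+c$ with $\alpha_0,c\in k$.
\end{lem}

\begin{proof}
Translate $x$ so that $a=y$, and let $u:=x+y$. For suitable constants,
\[
H:=D_n(u+\eta,\tilde\alpha_1x+\tilde\alpha_0)-D_n(u,\alpha_1y+\alpha_0)=b(y)-\tilde b(x).
\]
Each homogeneous part of $H$ has the form $c x^j+c'y^j$, so it vanishes if it is divisible by $u^2$.

If $n=3$, then $\alpha=\tilde\alpha=0$ and the quadratic part is $3\eta u^2$. So $H=0$. If $n\ge5$, the part of degree $n-1$ is $nu^{n-2}(\eta u-\tilde\alpha_1x+\alpha_1y)$. Hence $\tilde\alpha_1=\eta=-\alpha_1$. The part of degree $n-2$ then equals
\[
nu^{n-3}\big(\eta^2y+(\alpha_0-\tilde\alpha_0)u\big).
\]
So $\eta=0$ and $\alpha_0=\tilde\alpha_0$, and again $H=0$. Thus $\alpha$ and $b$ are constant.
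\end{proof}

\begin{lem}
In case (2), after affine changes of $x$ and of $y$, the polynomial $f$ differs by a constant from $\Phi$ or from some $\Psi_{\sigma,\gamma}$ with $\gamma\in k$.
\end{lem}

\begin{proof}
Rescale $y$ so that $T$ is $\Phi$ or $\Psi_{\sigma,0}$. By \eqref{eq: Phi}--\eqref{eq: antisym}, both $\alpha$ and $\tilde\alpha$ have degree exactly $2$. We translate $y$ to remove the linear term of $\alpha$, and then $x$ to remove the constant term of $a$. By \eqref{eq: x form}, the mixed derivative $f_{xy}$ is now odd about the origin.

In the same way, \eqref{eq: y form} shows that $f_{xy}$ is odd about the point $O$ where $\tilde\alpha'(x)=y+\tilde a(x)=0$. If $O$ were not the origin, $f_{xy}$ would be invariant under a nonzero translation. Then $T_{xy}$ would be a multiple of the cube of a linear form. But $T_{xy}$ is one of
\begin{gather*}
20x^3+30x^2y-30xy^2-20y^3,\\
-4\sigma x^3+6(\sigma-3)x^2y+6(\sigma+3)xy^2-4\sigma y^3,
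\end{gather*}
and in neither case do its first three coefficients $t_0,t_1,t_2$ satisfy $t_1^2=3t_0t_2$. So $O$ is the origin.

It follows that $a,\alpha,\tilde a,\tilde\alpha$ are determined by $T$, except for the constant terms $\beta$ of $\alpha$ and $\tilde\beta$ of $\tilde\alpha$. We compare the mixed cubic terms in \eqref{eq: x form} and \eqref{eq: y form}. For $T=\Phi$ we get
\[
-\beta(15x^2y+5xy^2)=\tilde\beta(5x^2y+15xy^2),
\]
so $\beta=\tilde\beta=0$. We put $f_0:=\Phi$. For $T=\Psi_{\sigma,0}$ we get
\[
\beta\big(3\sigma x^2y+(5-2\sigma)xy^2\big)=\tilde\beta\big(-(5+2\sigma)x^2y+3\sigma xy^2\big),
\]
so $\beta=(1+\sigma)\gamma$ and $\tilde\beta=(1-\sigma)\gamma$ for some $\gamma\in k$. We put $f_0:=\Psi_{\sigma,\gamma}$.

In both cases \eqref{eq: Phi}--\eqref{eq: antisym} show that $f-f_0$ depends only on $y$, and also that it depends only on $x$. Hence it is constant.
\end{proof}

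This completes the proof of Theorem \ref{thm: class}.

\subsection{Discussion}

\begin{rem}
Proposition \ref{prop: monic} uses that \emph{every} row and column is a permutation. If a few exceptions are allowed, further examples appear. One is $xy$, and another is the quartic
\[
xy(x^2-3xy+3y^2)=y\big((x-y)^3+y^3\big)=\tfrac19x\big((3y-x)^3+x^3\big).
\]
The two expressions on the right show that it defines a Latin square on $\FF_q^\times$ whenever $q\equiv2\pmod3$.
\end{rem}

Lemma \ref{lem: decomposition} and Proposition \ref{prop: monic} hold in all degrees. Steps 2 and 3 use that one partial degree is prime, and we do not know how to remove this assumption.

\begin{prob}
Is every Latin polynomial on $K$ of the form $g(f_0(u(x),v(y)))$, where $g,u,v$ are permutation polynomials and $f_0$ is $x+y$, $\Phi$ or $\Psi_{\sigma,\gamma}$?
\end{prob}

\end{document}
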